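\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{KOS}{The Kishimoto-Ozawa-Sakai theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{NProb}{The Naimark problem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\card}{card}

\title[Universality of counterexamples to the Naimark problem]{Every $C^*$-algebra embeds into a counterexample to the Naimark problem}
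\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A counterexample to the Naimark problem is a non-elementary $C^*$-algebra with only one irreducible representation up to unitary equivalence. Such algebras were recently shown to exist in ZFC. We prove, also in ZFC, that every $C^*$-algebra embeds into one. Every unital $C^*$-algebra is in fact the range of a conditional expectation on a unital counterexample, which can be taken nuclear if the given algebra is nuclear. The size of the counterexample is optimal: for an infinite cardinal $\kappa=\kappa^{\aleph_0}$, the subalgebras of counterexamples of density $\kappa$ are exactly the $C^*$-algebras whose density and number of irreducible representations are at most $\kappa$. The main step is an embedding of an arbitrary $C^*$-algebra into a simple one in which every pure state is determined by a separable subalgebra. On the affirmative side, we show that a $C^*$-algebra of any density is of type I if and only if the irreducible representations of its tensor square are determined by their kernels, and that no counterexample has a Cartan subalgebra.
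\end{abstract}
\maketitle

\section{Introduction}

A $C^*$-algebra is called \emph{elementary} if it is $*$-isomorphic to the algebra $K(\HH)$ of compact operators on a nonzero Hilbert space. All irreducible representations of such an algebra are unitarily equivalent~\cite{Nai48}, that is, its spectrum consists of one point. In 1951, Naimark~\cite{Nai51} asked for the converse.

\begin{NProb}
Suppose that the spectrum $\hat{\A}$ of a $C^*$-algebra $\A$ consists of one point. Must $\A$ be elementary?
\end{NProb}

Rosenberg~\cite{Ros53} proved that the answer is yes if the irreducible representation acts on a separable space. Akemann and Weaver~\cite{AW04} constructed a counterexample from Jensen's diamond principle. Under the same hypothesis, Farah and Hirshberg~\cite{FH17} obtained simple nuclear algebras with any finite or countably infinite number of irreducible representations, and Vaccaro~\cite{Vac18} obtained counterexamples with prescribed metrizable trace simplex. The hypothesis was weakened by Calder\'on and Farah~\cite{CF23}. It was removed in September 2026 by Tanaka~\cite{Tan26} and, by a different construction, in a preprint of OpenAI~\cite{OAI26}.

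It remains to understand how far an algebra with singleton spectrum can be from an elementary one. This difference is the subject of Tanaka's paper~\cite{Tan25}, which is our starting point. There the spectrum is recovered from the underlying Banach space, and a further Banach space condition is found which, together with the singleton spectrum, characterizes the non-separable elementary algebras. The examples just mentioned leave open the possibility that a singleton spectrum is by itself a strong restriction. The Akemann-Weaver algebra has density $\aleph_1$, and Tanaka's has density $\cont=2^{\aleph_0}$, whereas a counterexample containing $\ell_\infty$ must have density at least $2^{\cont}$. The algebras of \cite{OAI26,Tan26} have faithful traces, so they contain neither a non-unitary isometry nor uncountably many orthogonal nonzero projections.

In this paper, we show that a singleton spectrum imposes no restriction at all on subalgebras. Our main result, Theorem~\ref{main}, says that \emph{every unital $C^*$-algebra $\A$ is contained in a unital counterexample $\N$ to the Naimark problem, with a conditional expectation from $\N$ onto $\A$, and $\N$ can be taken nuclear if $\A$ is nuclear.} We also control the density of $\N$, and the number of irreducible representations of the simple algebra $\N$ can be made any prescribed nonzero cardinal instead of one. As a consequence, Corollary~\ref{sharp} identifies the subalgebras of counterexamples of density $\kappa$ whenever $\kappa^{\aleph_0}=\kappa$. All arguments take place in ZFC.

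The earlier methods do not reach this result. In \cite{AW04,OAI26,Tan26}, pure states of separable algebras are extended \emph{uniquely} to a larger algebra, where they become equivalent. By Remark~\ref{obstruction}, no procedure based on unique extensions can place even $\ell_\infty$ inside a counterexample. Moreover, the homogeneity theorem of Kishimoto, Ozawa and Sakai~\cite{KOS03}, on which \cite{AW04,Tan26} rest, fails for non-separable simple algebras, including nuclear ones~\cite{Far10}.

These obstacles are overcome in Section~\ref{Sect:Env}. For each irreducible representation of $\A$, we adjoin a countable abelian group of unitaries subject to one family of orthogonality relations. A pure state of $\A$ then acquires a Cantor set of distinguished pure extensions, each of which is determined by its values on that group. The remaining irreducible representations of the enlarged algebra are governed by a Cuntz-Krieger family. This leads to Theorem~\ref{envelope}: every $C^*$-algebra embeds into a simple one in which each pure state is determined by a separable subalgebra. The construction is related to reduced free products with respect to pure states (see~\cite{Oza02}) and to the algebras of Pimsner~\cite{Pim97} and Kumjian~\cite{Kum04}, and its analysis is modeled on the Wold decomposition. Determination of all pure states by separable subalgebras is also a key property of the algebra built in~\cite{OAI26}.

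In Section~\ref{Sect:Glue}, we merge the irreducible representations of such an algebra. The method of that section is Tanaka's~\cite{Tan26}, who applied it to the CAR algebra; we give full proofs of the non-separable version needed here. The main theorem is proved in Section~\ref{Sect:Main}. Finally, Section~\ref{Sect:Aff} returns to the question in \cite{Tan25} of what must be added to the singleton spectrum, and gives two answers of an algebraic nature, Theorems~\ref{square} and \ref{cartan}. We end with two problems that our methods leave open.

\section{Preliminaries}\label{Sect:Pre}

\subsection{Conventions}
Ideals are closed and two-sided, representations are non-degenerate, and irreducible representations are nonzero. A \emph{unital subalgebra} contains the unit $\one$ of the ambient algebra. The least cardinality of a norm-dense subset of $\A$ is denoted by $\dens(\A)$, and $\otimes$ between $C^*$-algebras is the minimal tensor product. A \emph{counterexample} is a non-elementary $C^*$-algebra with singleton spectrum. An algebra with singleton spectrum is simple, because its irreducible representations have a common kernel, which must be zero.

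States and representations are extended normally to the bidual without change of notation. Infinite sums in a von Neumann algebra are taken in the strong-operator topology. A representation is \emph{diffuse} if it has no irreducible subrepresentation. Our general references are \cite{Bla06,Ped18}.

\subsection{Pure states and biduals}\label{atomic}
Let $\A$ be unital. For each $i\in\hat{\A}$, choose a representative $\pi_i:\A\to B(\HH_i)$ and a unit vector $x_i\in\HH_i$, and let $\rho_i$ be the associated pure state. There are mutually orthogonal central projections $Z_i\in\A^{**}$ such that $\pi_i$ maps $\A^{**}Z_i$ isomorphically onto $B(\HH_i)$. The support projection $P_i\leq Z_i$ of $\rho_i$ corresponds to the projection onto $\mathbb{C}x_i$. Hence,
\begin{equation}\label{PAP}
P_iAP_j=\delta_{ij}\rho_i(A)P_i\qquad(A\in\A).
\end{equation}
Every representation $\sigma$ of $\A$ has a decomposition
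\begin{equation}\label{decomp}
\sigma=\sigma_d\oplus\bigoplus_i(\pi_i\otimes\one)\quad\text{on}\quad \LL_d\oplus\bigoplus_i(\HH_i\otimes\LL_i),
\end{equation}
where $\sigma_d$ is diffuse and the range of $\sigma(P_i)$ is $x_i\otimes\LL_i$. The representation $\pi_a=\bigoplus_i\pi_i$ is faithful. The projection $\one-P_i$ is the strong limit of an increasing approximate identity of the hereditary subalgebra
\[
\A_i=\{A\in\A:AP_i=P_iA=0\}.
\]
By the Kadison transitivity theorem, the unitary group of $\A$ acts transitively on the unit sphere of $\HH_i$. See \cite[Section 3.13]{Ped18} for these facts.

\subsection{Separably determined states}\label{determined}
Let $\tau$ be a state of a unital $C^*$-algebra $\B$. We say that $\tau$ is \emph{determined by} a unital subalgebra $\CC$ if it is the only state of $\B$ extending $\tau|\CC$. It is then determined by every larger subalgebra. If $\CC$ can be chosen separable, then $\tau$ is \emph{separably determined}. This is the same as saying that $\{\tau\}$ is a weak$^*$ $G_\delta$ subset of the state space.

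If a pure state $\tau$ is determined by $\CC$, then $\tau|\CC$ is pure. Indeed, if $\tau|\CC$ is the average of two states, then $\tau$ is the average of any two state extensions of them.

A \emph{flag} for $\tau$ is a sequence of projections $\one=F_0\geq F_1\geq\cdots$ in $\B$ such that $\tau$ is the only state taking the value $1$ at every $F_n$. A state with a flag is pure and separably determined. Its support projection is $F=\inf_nF_n\in\B^{**}$, since $F\B^{**}F$ has only one normal state.

\subsection{Homogeneity and nuclearity}\label{cited}
Every countable subset of a simple unital $C^*$-algebra lies in a separable simple unital subalgebra~\cite[II.8.5]{Bla06}. To such subalgebras we apply the following case of \cite[Theorem 1.1]{KOS03}.

\begin{KOS}
If $\tau$ and $\tau'$ are pure states of a separable simple unital $C^*$-algebra, then $\tau'\circ\alpha=\tau$ for some approximately inner automorphism $\alpha$.
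\end{KOS}

By the theorem of Connes and Choi-Effros, a $C^*$-algebra is nuclear if and only if each of its representations generates an injective von Neumann algebra; in particular, nuclearity passes to quotients. Injectivity passes to direct sums and direct summands. If $E$ is a projection with central support $C$ in a von Neumann algebra $\mathcal{R}$, then $\mathcal{R}C$ is injective if and only if $E\mathcal{R}E$ is. See \cite[Chapter IV]{Bla06}.

Consider a directed graph, with no countability assumption. A \emph{Toeplitz-Cuntz-Krieger family} for it consists of mutually orthogonal projections $E_v$ indexed by the vertices and partial isometries $X_f$ with mutually orthogonal ranges indexed by the edges, such that $X_fX_f^*\leq E_v$ and $X_f^*X_f=E_w$ for each edge $f$ from $v$ to $w$. Such a family generates a nuclear $C^*$-algebra. Indeed, it generates a quotient of the Toeplitz algebra of the graph correspondence, and the Toeplitz algebra of a correspondence over a nuclear algebra is nuclear~\cite[Theorem 7.2]{Kat04}.

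\section{An envelope with separably determined pure states}\label{Sect:Env}

Throughout this section, $\A$ is a unital $C^*$-algebra whose spectrum $I=\hat{\A}$ has at least two points. We keep the notation of Subsection~\ref{atomic}, and set
\[
Q_i=\one-P_i,\qquad Z=\sum_{i\in I}Z_i.
\]
Let $\Gamma$ be the direct sum of countably infinitely many copies of $\mathbb{Z}/2\mathbb{Z}$. Its dual group $\hat{\Gamma}$ is a Cantor set, and $C^*(\Gamma)=C(\hat{\Gamma})$.

\begin{definition}
Let $\UU$ be the universal unital $C^*$-algebra generated by a unital $*$-homomorphic image of $\A$ and unitary representations $U_i$ of $\Gamma$, one for each $i\in I$, subject to the relations
\[
AU_i(g)B=0\qquad(i\in I,\ A,B\in\A_i,\ g\in\Gamma\setminus\{0\}).
\]
Let $\D_i$ be the $C^*$-subalgebra generated by $U_i(\Gamma)$.
\end{definition}

Each $U_i(g)$ is self-adjoint. The canonical mapping $\A\to\UU$ extends to a normal $*$-homomorphism $\A^{**}\to\UU^{**}$, and we denote elements of $\A^{**}$ and their images by the same symbols. Passing to the limit along an approximate identity of $\A_i$, first in $A$ and then in $B$, we obtain
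\begin{equation}\label{wander}
Q_iU_i(g)Q_i=0\qquad(g\neq0).
\end{equation}
Thus, for fixed $i$, the projections $U_i(g)Q_iU_i(g)$ with $g\in\Gamma$ are mutually orthogonal. Define projections in $\UU^{**}$ by
\[
T_i=\sum_{g\neq0}U_i(g)Q_iU_i(g),\qquad R_i=\one-\sum_{g\in\Gamma}U_i(g)Q_iU_i(g).
\]
Then, $R_i$ commutes with $\D_i$, and
\begin{equation}\label{RT}
P_i=R_i+T_i,\qquad U_i(g)Q_i=T_iU_i(g)Q_i\quad(g\neq0).
\end{equation}

We first check that the relations do not collapse the generators.

\begin{lemma}\label{nonzero}
The algebra $\UU$ is nonzero. The canonical mappings of $\A$ and of each copy of $C^*(\Gamma)$ into any nonzero quotient of $\UU$ are injective.
\end{lemma}
\begin{proof}
Let $\lambda$ be an infinite cardinal with $\lambda\geq\dim\bigoplus_i\HH_i$, and let $\sigma$ be the direct sum of $\lambda$ copies of $\pi_a$, acting on $\LL$. Since $I$ has at least two points, both $\sigma(P_i)\LL$ and $\sigma(Q_i)\LL$ have dimension $\lambda$. Hence, for each $i$, we may identify $\LL$ with $\ell_2(\Gamma)\otimes\sigma(Q_i)\LL$ in such a way that $x\in\sigma(Q_i)\LL$ corresponds to $\delta_0\otimes x$. The translations in the first factor give a representation $U_i$ satisfying the defining relations. Therefore, $\UU\neq\{0\}$.

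Now let $\sigma$ be any nonzero representation of $\UU$. If $\sigma(Q_i)=0$, then $\sigma(P_i)=\one$, so that $\sigma(Q_j)=\one$ for $j\neq i$. This contradicts \eqref{wander}. Hence, $\sigma(Q_i)\neq0$ for each $i$. By \eqref{wander}, $\sigma\circ U_i$ contains the regular representation of $\Gamma$, which is faithful on $C^*(\Gamma)$. By \eqref{RT}, we also have $\sigma(P_i)\neq0$ for each $i$. Thus, the restriction of $\sigma$ to $\A$ contains $\pi_a$ and is faithful.
\end{proof}

From now on, we regard $\A$ and $\D_i=C(\hat{\Gamma})$ as unital subalgebras of $\UU$ and of its nonzero quotients. A \emph{reduced product} of length $n\geq1$ is an expression
\begin{equation}\label{reduced}
X=A_0U_{i_1}(g_1)A_1\cdots A_{n-1}U_{i_n}(g_n)A_n,
\end{equation}
where $A_k\in\A$, $g_k\neq0$, and $\rho_{i_k}(A_k)=0$ whenever $1\leq k<n$ and $i_k=i_{k+1}$. The elements of $\A$ and the reduced products span a dense subspace of $\UU$. To see this, write $A_k=(A_k-\rho_{i_k}(A_k)\one)+\rho_{i_k}(A_k)\one$ at each place where $i_k=i_{k+1}$ in an arbitrary product. The scalar terms give shorter products, so induction on the length applies.

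\begin{lemma}\label{compress}
Let $X$ be as in \eqref{reduced}, and let $i,j\in I$. Then, $(\one-Z)X(\one-Z)=0$, and
\[
R_jXR_i=\begin{cases}\rho_i(A_0)\rho_i(A_1)U_i(g_1)R_i&\text{if $n=1$ and $i=j=i_1$,}\\ 0&\text{otherwise.}\end{cases}
\]
Consequently, $(\one-Z)\UU(\one-Z)=\A(\one-Z)$, $R_i\UU R_i=\D_iR_i$, and $R_j\UU R_i=\{0\}$ for $j\neq i$.
\end{lemma}
\begin{proof}
For $1\leq k<n$, we have $P_{i_k}A_kP_{i_{k+1}}=0$ by \eqref{PAP}. It follows from \eqref{RT} that
\begin{equation}\label{step}
U_{i_k}(g_k)A_kP_{i_{k+1}}\UU^{**}\subset T_{i_k}\UU^{**}\subset P_{i_k}\UU^{**}.
\end{equation}
Moreover, $(\one-Z)A_0T_{i_1}=0$ since $Z$ commutes with $\A$ and dominates $T_{i_1}$, while $R_jA_0T_{i_1}=0$ by \eqref{PAP} and $R_jT_j=0$.

Since $P_{i_n}A_n(\one-Z)=0$, the element $U_{i_n}(g_n)A_n(\one-Z)$ lies in $T_{i_n}\UU^{**}$. Repeated use of \eqref{step} gives $X(\one-Z)\in A_0T_{i_1}\UU^{**}$, which proves the first identity. Next, \eqref{PAP} yields
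\[
U_{i_n}(g_n)A_nR_i=U_{i_n}(g_n)Q_{i_n}A_nR_i+\delta_{ii_n}\rho_i(A_n)R_iU_i(g_n).
\]
Both terms lie in $P_{i_n}\UU^{**}$, and the first lies in $T_{i_n}\UU^{**}$. If $n\geq2$, then $XR_i\in A_0T_{i_1}\UU^{**}$ by \eqref{step}, and so $R_jXR_i=0$. If $n=1$, then only the second term contributes to $R_jXR_i$, and the formula follows from
\[
R_jAR_i=\delta_{ij}\rho_i(A)R_i\qquad(A\in\A).
\]
The last assertions follow by density, because $\A(\one-Z)$ and $\D_iR_i$ are $*$-homomorphic images of $C^*$-algebras and hence closed.
\end{proof}

The next lemma describes the first of two kinds of irreducible representations of $\UU$.

\begin{lemma}\label{first-kind}
Let $i\in I$, and let $\pi$ be an irreducible representation of $\UU$. Then, the following hold:
\begin{itemize}
\item[{\rm (i)}] Each character $\chi$ of $\D_i$ has a unique state extension $\tau_{i,\chi}$ to $\UU$. This state has a flag, satisfies $\tau_{i,\chi}(R_i)=1$, and vanishes on every proper ideal of $\UU$.
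\item[{\rm (ii)}] If $\pi(R_i)\neq0$, then $\pi(R_j)=0$ for $j\neq i$, the projection $\pi(R_i)$ has rank one, and a unit vector in its range induces one of the states $\tau_{i,\chi}$.
\item[{\rm (iii)}] $\pi(Z)=\one$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\tau$ be a state extending $\chi$. Its GNS vector is an eigenvector of each $U_i(g)$. Hence, $\tau$ takes the same value on the infinitely many orthogonal projections $U_i(g)Q_iU_i(g)$. This value must be $0$, so $\tau(R_i)=1$. Given $B\in\UU$, choose $D\in\D_i$ with $R_iBR_i=DR_i$. Then, $\tau(B)=\chi(D)$, which proves uniqueness. The indicator functions of a sequence of clopen sets decreasing from $\hat{\Gamma}$ to $\{\chi\}$ now form a flag for $\tau_{i,\chi}$. If $\mathcal{I}$ is a proper ideal, then $\chi$ extends to a state of $\UU/\mathcal{I}$ by Lemma~\ref{nonzero}. By uniqueness, $\tau_{i,\chi}$ vanishes on $\mathcal{I}$.

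(ii) Let $\HH$ be the space of $\pi$. By Lemma~\ref{compress} and $\pi(\UU)''=B(\HH)$, the algebra $\pi(R_i)B(\HH)\pi(R_i)$ is abelian, and $\pi(R_j)B(\HH)\pi(R_i)=\{0\}$ for $j\neq i$. This gives the first two assertions. The range of $\pi(R_i)$ is invariant under $\pi(\D_i)$, so the associated vector state restricts to a character of $\D_i$.

(iii) Suppose that $\pi(\one-Z)\neq0$. By Lemma~\ref{compress}, $\A$ acts irreducibly on the range of this projection. The normal extension of this irreducible representation of $\A$ annihilates $Z$, which contradicts the definition of $Z$.
\end{proof}

\begin{definition}
A representation $\sigma$ of $\UU$ is said to be \emph{coisometric} if $\sigma(Z)=\one$ and $\sigma(R_i)=0$ for each $i\in I$.
\end{definition}

To study these representations, we introduce a family of partial isometries. For each $i$, fix an orthonormal basis $\mathcal{E}_i$ of $\HH_i$ containing $x_i$. We regard these bases as disjoint sets. For $e\in\mathcal{E}_i$, choose a unitary $V_e\in\A$ with $\pi_i(V_e)x_i=e$, where $V_{x_i}=\one$. Computing in $\A^{**}Z_i\cong B(\HH_i)$, we have
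\begin{equation}\label{units}
Z_i=\sum_{e\in\mathcal{E}_i}V_eP_iV_e^*,\qquad AV_eP_i=\sum_{e'\in\mathcal{E}_i}\langle\pi_i(A)e,e'\rangle V_{e'}P_i\quad(A\in\A).
\end{equation}
A \emph{letter} is a triple $\ell=(i,e,g)$ with $i\in I$, $e\in\mathcal{E}_i$ and $g\in\Gamma\setminus\{0\}$. Set
\[
W_\ell=V_eU_i(g)\in\UU,\qquad S_\ell=W_\ell Q_i=V_eP_iU_i(g)Q_i\in\UU^{**}.
\]
If $\ell'=(i',e',g')$ is another letter, then \eqref{PAP} and \eqref{wander} give
\begin{equation}\label{CK}
S_\ell^*S_{\ell'}=\delta_{\ell\ell'}Q_i,\qquad Q_iS_{\ell'}=\begin{cases}S_{\ell'}&(e'\neq x_i),\\ 0&(e'=x_i).\end{cases}
\end{equation}
A \emph{word} of length $|\mu|=n\geq1$ is a sequence $\mu=\ell_1\cdots\ell_n$ of letters $\ell_k=(i_k,e_k,g_k)$ such that $e_{k+1}\neq x_{i_k}$ for $k<n$. Let $i(\mu)=i_n$, $W_\mu=W_{\ell_1}\cdots W_{\ell_n}$, and $S_\mu=S_{\ell_1}\cdots S_{\ell_n}$. By \eqref{CK}, the corresponding product vanishes for a sequence of letters that is not a word, and for a word we have
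\[
S_\mu=W_\mu Q_{i(\mu)},\qquad E_\mu:=S_\mu S_\mu^*=W_\mu Q_{i(\mu)}W_\mu^*.
\]
Note that $W_\mu$ is a unitary element of $\UU$ itself.

\begin{lemma}\label{words}
Let $n\geq1$, and let $\mathcal{S}_n$ be the weak$^*$ closed linear span of $\{S_\mu:|\mu|\geq n\}$ in $\UU^{**}$. Then, the following hold:
\begin{itemize}
\item[{\rm (i)}] The projections $E_\mu$ with $|\mu|=n$ are mutually orthogonal. Their sum is mapped to $\one$ by every coisometric representation.
\item[{\rm (ii)}] $\A\mathcal{S}_n\subset\mathcal{S}_n$, and $U_j(h)\mathcal{S}_{n+1}\subset\mathcal{S}_n$ for each $j\in I$ and $h\in\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For distinct words $\mu,\nu$ of the same length, we cancel the common initial letters by \eqref{CK} and obtain $S_\mu^*S_\nu=0$. We have
\[
\sum_\ell E_\ell=\sum_{i\in I}\sum_{e\in\mathcal{E}_i}V_eT_iV_e^*.
\]
In a coisometric representation, $T_i$ and $P_i$ have the same image. By \eqref{units}, the above sum then has the same image as $Z$, namely $\one$. The general case follows by induction from $\sum_{|\mu|=n+1}E_\mu=\sum_\ell S_\ell(\sum_{|\nu|=n}E_\nu)S_\ell^*$.

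(ii) Replacing the first letter $(i,e,g)$ of a word with $(i,e',g)$ gives another word. Hence, the first inclusion follows from \eqref{units}. For the second, let $h\neq0$, and let $\mu=(i,e,g)\nu$ with $|\nu|\geq n$. If $e\neq x_j$, then
\[
U_j(h)S_\mu=U_j(h)Q_jS_\mu=S_{(j,x_j,h)\mu}.
\]
If $e=x_j$, then $i=j$ and $U_j(h)S_\mu=U_j(h+g)Q_jS_\nu$. This equals $S_{(j,x_j,h+g)\nu}$ if $h\neq g$, and $S_\nu$ if $h=g$.
\end{proof}

There may be very many words, but a given state charges only countably many of them. This is the reason for the following lemma.

\begin{lemma}\label{second-kind}
Every vector state of a coisometric representation of $\UU$ is separably determined.
\end{lemma}
\begin{proof}
Let $\tau$ be such a state. By Lemma~\ref{words} (i), we have $\sum_{|\mu|=n}\tau(E_\mu)=1$ for each $n$, so the set $\Omega=\{\mu:\tau(E_\mu)>0\}$ is countable. For each $\mu\in\Omega$, choose a sequence of positive contractions $B_{\mu,k}\in\A_{i(\mu)}$ with
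\[
\lim_k\tau(W_\mu B_{\mu,k}W_\mu^*)=\tau(E_\mu).
\]
Let $\CC$ be the separable unital subalgebra generated by all $W_\mu$ and $B_{\mu,k}$ with $\mu\in\Omega$. Suppose that a state $\tau'$ of $\UU$ agrees with $\tau$ on $\CC$.

Since $B_{\mu,k}\leq Q_{i(\mu)}$, we have $\tau'(E_\mu)\geq\tau(E_\mu)$ for $\mu\in\Omega$. On the other hand, $\sum_{|\mu|=n}\tau'(E_\mu)\leq1$ by orthogonality. Therefore, $\tau'(E_\mu)=\tau(E_\mu)$ for every word $\mu$.

Let $\varphi$ be either $\tau$ or $\tau'$. For $\mu\in\Omega$, the element $Y_k=S_\mu-W_\mu B_{\mu,k}$ satisfies
\[
\varphi(Y_kY_k^*)=\varphi(W_\mu(Q_{i(\mu)}-B_{\mu,k})^2W_\mu^*)\leq\varphi(E_\mu)-\varphi(W_\mu B_{\mu,k}W_\mu^*)\to0.
\]
By the Cauchy-Schwarz inequality,
\[
\varphi(S_\mu S_\nu^*)=\lim_k\varphi(W_\mu B_{\mu,k}B_{\nu,k}W_\nu^*)\qquad(\mu,\nu\in\Omega),
\]
and $\varphi(S_\mu S_\nu^*)=0$ if $\mu$ or $\nu$ is not in $\Omega$. Thus, $\tau$ and $\tau'$ agree on every $S_\mu S_\nu^*$. By normality, they agree on $\mathcal{S}_1S_\nu^*$ for each word $\nu$.

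Finally, let $X$ be a product of elements of $\A$ and $n$ unitaries of the form $U_j(h)$. If $|\nu|=n+1$, then $XS_\nu\in\mathcal{S}_1$ by Lemma~\ref{words} (ii). Both states take the value $1$ at the projection $\sum_{|\nu|=n+1}E_\nu$, and hence
\[
\tau'(X)=\sum_{|\nu|=n+1}\tau'(XS_\nu S_\nu^*)=\sum_{|\nu|=n+1}\tau(XS_\nu S_\nu^*)=\tau(X).
\]
Such products span a dense subspace of $\UU$, so $\tau'=\tau$.
\end{proof}

The same analysis applies to representations that are not irreducible.

\begin{lemma}\label{nuclear}
If $\A$ is nuclear, then so is $\UU$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a representation of $\UU$, and let $\mathcal{R}=\sigma(\UU)''$. By Lemma~\ref{compress}, the corner of $\mathcal{R}$ given by $\sigma(R_i)$ is abelian, and the corner given by $\sigma(\one-Z)$ is generated by a representation of $\A$. All these corners are injective. Hence, $\mathcal{R}C$ is injective, where $C$ is the supremum of the central supports of these projections. The subrepresentation given by $\one-C$ is coisometric, so we may assume that $\sigma$ is coisometric.

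In this case, $\sigma(X)=\sum_{|\nu|=2}\sigma(XS_\nu)\sigma(S_\nu)^*$ for each $X\in\UU$. Taking $X\in\A$ or $X=U_j(h)$, we see from Lemma~\ref{words} (ii) that $\mathcal{R}$ is generated by the operators $\sigma(S_\ell)$. Consider the graph whose vertices are the letters, with an edge from $\ell$ to $\ell'$ whenever $\ell\ell'$ is a word. The elements $X_{\ell\ell'}=S_\ell E_{\ell'}$ satisfy
\[
X_{\ell\ell'}^*X_{\ell\ell'}=E_{\ell'},\qquad X_{\ell\ell'}X_{\ell\ell'}^*=E_{\ell\ell'}\leq E_\ell.
\]
Together with the projections $E_\ell$, they form a Toeplitz-Cuntz-Krieger family. Since $\sigma(S_\ell)=\sum_{\ell'}\sigma(X_{\ell\ell'})$, the image of this family generates $\mathcal{R}$. Thus, $\mathcal{R}$ is the weak closure of a nuclear $C^*$-algebra, and is injective.
\end{proof}

We are ready to prove the main result of this section.

\begin{theorem}\label{envelope}
Let $\A$ be a unital $C^*$-algebra with $\card(\hat{\A})\geq2$, and let $\kappa=\kappa^{\aleph_0}$ be a cardinal with $\kappa\geq\dens(\A)$ and $\kappa\geq\card(\hat{\A})$. Then, $\A$ is a unital subalgebra of a simple $C^*$-algebra $\B$ with the following properties:
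\begin{itemize}
\item[{\rm (i)}] Every pure state of $\B$ is separably determined, and some pure state of $\B$ has a flag.
\item[{\rm (ii)}] $\dens(\B)\leq\kappa$ and $\card(\hat{\A})\leq\card(\hat{\B})\leq\kappa$.
\item[{\rm (iii)}] There exist a conditional expectation $\Phi:\B\to\A$, a diffuse representation $\sigma:\B\to B(\KK)$, and an isometry $V:\bigoplus_i\HH_i\to\KK$ such that $V^*\sigma(B)V=\pi_a(\Phi(B))$ for each $B\in\B$.
\item[{\rm (iv)}] If $\A$ is nuclear, then so is $\B$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal{M}$ be a maximal ideal of $\UU$, and let $\B=\UU/\mathcal{M}$. This algebra contains $\A$ by Lemma~\ref{nonzero}, and (iv) follows from Lemma~\ref{nuclear}. We identify states and representations of $\B$ with those of $\UU$ that vanish on $\mathcal{M}$.

(i) Let $\tau$ be a pure state of $\UU$ with GNS representation $\pi$. If $\pi(R_i)\neq0$ for some $i$, then Lemma~\ref{first-kind} (ii) and the Kadison transitivity theorem show that $\tau$ is unitarily conjugate to some $\tau_{i,\chi}$, and so $\tau$ has a flag. Otherwise, $\pi$ is coisometric by Lemma~\ref{first-kind} (iii), and Lemma~\ref{second-kind} applies. In both cases, $\tau$ is separably determined. This property passes to the pure states of the quotient $\B$. By Lemma~\ref{first-kind} (i), each $\tau_{i,\chi}$ is a state of $\B$ with a flag.

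(ii) The algebra $\B$ is generated by at most $\kappa$ elements, so $\card(\B)\leq\kappa^{\aleph_0}=\kappa$. By (i), a pure state is specified by a sequence in $\B$ and its values on that sequence. Hence, there are at most $\kappa^{\aleph_0}\cdot\cont=\kappa$ pure states. By Lemma~\ref{first-kind}, the GNS representations of $\tau_{i,\chi}$ and $\tau_{j,\chi}$ are inequivalent for $i\neq j$. This gives the lower bound.

(iii) Fix $i\in I$. A state $\omega$ satisfies $\omega(R_i)=1$ if and only if it vanishes on $U_i(g)\A_iU_i(g)$ for every $g\in\Gamma$. Hence, the states of $\B$ with this property form a weak$^*$ compact convex set. It contains each $\tau_{i,\chi}$, so it restricts onto the whole state space of $\D_i$. Choose $\omega_i$ in this set whose restriction to $\D_i=C(\hat{\Gamma})$ is the Haar measure. Then, $\omega_i|\A=\rho_i$. Since $\omega_i(U_i(g))=0$ for $g\neq0$, Lemma~\ref{compress} shows that $\omega_i$ vanishes on all reduced products.

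Let $\sigma_i$ be the GNS representation of $\omega_i$, with cyclic vector $z_i$, and define an isometry $V^{(i)}$ on $\HH_i$ by $\pi_i(A)x_i\mapsto\sigma_i(A)z_i$. Let $\sigma=\bigoplus_i\sigma_i$ and $V=\bigoplus_iV^{(i)}$. Then, $V^*\sigma(A)V=\pi_a(A)$ for $A\in\A$. A reduced product $X$ remains reduced when multiplied on either side by an element of $\A$, so $V^*\sigma(X)V=0$. Therefore, $V^*\sigma(\B)V=\pi_a(\A)$, and $\Phi(B)=\pi_a^{-1}(V^*\sigma(B)V)$ defines a conditional expectation.

Suppose that $\sigma$ is not diffuse. Then, some $\sigma_i$ has an irreducible subrepresentation. Projecting $z_i$ onto its space, we obtain a pure state $\tau$ and an $\varepsilon>0$ with $\varepsilon\tau\leq\omega_i$. It follows that $\tau(R_i)=1$, so $\tau=\tau_{i,\chi}$ for some $\chi$ by Lemma~\ref{first-kind} (ii). Thus, the Haar measure has an atom at $\chi$, which is impossible.
\end{proof}

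\section{Merging irreducible representations}\label{Sect:Glue}

In this section, $\B$ is a simple unital $C^*$-algebra satisfying (i) of Theorem~\ref{envelope}. We carry over to $\B$ the construction that Tanaka~\cite{Tan26} made for the CAR algebra. It is convenient to define the resulting algebra by generators and relations.

For each $j\in J=\hat{\B}$, choose a representative $\theta_j:\B\to B(\KK_j)$ and a unit vector $y_j\in\KK_j$. Let $\tau_j$ be the associated pure state, and let $F_{j,\infty}\in\B^{**}$ be its support projection.

\begin{lemma}\label{flags}
There are flags $(F_{j,n})_{n\geq0}$ for the states $\tau_j$ such that, for each $n$, the projections $F_{j,n}-F_{j,n+1}$ with $j\in J$ are all unitarily equivalent in $\B$.
\end{lemma}
\begin{proof}
Let $\tau$ be a state of $\B$ with a flag $(F_n)_n$, and let $j\in J$. Choose a separable simple unital subalgebra $\CC$ that contains every $F_n$ and determines $\tau_j$. By Subsection~\ref{determined}, both $\tau|\CC$ and $\tau_j|\CC$ are pure. The Kishimoto-Ozawa-Sakai theorem gives an approximately inner automorphism $\alpha$ of $\CC$ with $\tau_j\circ\alpha=\tau|\CC$. Set $F_{j,n}=\alpha(F_n)$.

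Clearly, $\tau_j(F_{j,n})=1$. If a state $\varphi$ of $\B$ satisfies $\varphi(F_{j,n})=1$ for all $n$, then any state extension of $\varphi\circ\alpha$ to $\B$ equals $\tau$. Hence, $\varphi|\CC=\tau_j|\CC$, and $\varphi=\tau_j$. Finally, $\alpha(F_n-F_{n+1})$ is at distance less than $1$ from a unitary conjugate of $F_n-F_{n+1}$, and is therefore unitarily equivalent to it.
\end{proof}

Let $\mathcal{P}$ be a partition of $J$ into nonempty sets. Choose one element in each $\beta\in\mathcal{P}$, called its \emph{root}, and write $o(j)$ for the root of the set containing $j$. By Lemma~\ref{flags}, there are partial isometries $Y_{j,n}\in\B$ with
\[
Y_{j,n}^*Y_{j,n}=F_{j,n}-F_{j,n+1},\qquad Y_{j,n}Y_{j,n}^*=F_{o(j),n}-F_{o(j),n+1}.
\]
Their sum $Y_j=\sum_nY_{j,n}\in\B^{**}$ satisfies $Y_j^*Y_j=\one-F_{j,\infty}$ and $Y_jY_j^*=\one-F_{o(j),\infty}$.

\begin{definition}
Let $\B_{\mathcal{P}}$ be the universal unital $C^*$-algebra generated by a unital $*$-homomorphic image of $\B$ and unitaries $L_j$, one for each $j\in J$ that is not a root, subject to the relations
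\[
L_j(F_{j,n}-F_{j,n+1})=Y_{j,n}\qquad(n\geq0).
\]
\end{definition}

These relations imply that $L_j^*(F_{o(j),n}-F_{o(j),n+1})=Y_{j,n}^*$. Summing, we obtain
\begin{equation}\label{cut}
L_j(\one-F_{j,n})=\sum_{k<n}Y_{j,k},\qquad L_j^*(\one-F_{o(j),n})=\sum_{k<n}Y_{j,k}^*.
\end{equation}

\begin{theorem}\label{merge}
The algebra $\B_{\mathcal{P}}$ is simple and contains $\B$ as a unital subalgebra. Moreover, the following hold:
\begin{itemize}
\item[{\rm (i)}] The spectrum of $\B_{\mathcal{P}}$ is in bijection with $\mathcal{P}$, and every pure state of $\B_{\mathcal{P}}$ has a flag.
\item[{\rm (ii)}] Every diffuse representation of $\B$ extends to a representation of $\B_{\mathcal{P}}$ on the same space.
\item[{\rm (iii)}] If $\B$ is nuclear, then so is $\B_{\mathcal{P}}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\sigma$ be a representation of $\B$. A unitary operator satisfies the relations for $L_j$ if and only if it agrees with $\sigma(Y_j)$ on the range of $\one-\sigma(F_{j,\infty})$. Thus, the extensions $\tilde{\sigma}$ of $\sigma$ to $\B_{\mathcal{P}}$ on the same space are exactly those given by
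\begin{equation}\label{ext}
\tilde{\sigma}(L_j)=\sigma(Y_j)+X_j,
\end{equation}
where $X_j$ is any partial isometry with initial projection $\sigma(F_{j,\infty})$ and final projection $\sigma(F_{o(j),\infty})$. If $\sigma$ is diffuse, then these projections are zero. Hence, $\sigma$ has a unique extension, and it satisfies $\tilde{\sigma}(\B_{\mathcal{P}})''=\sigma(\B)''$. This proves (ii), and shows that such an extension is never irreducible.

For $\beta\in\mathcal{P}$, let $\Pi_\beta$ be the extension of $\bigoplus_{j\in\beta}\theta_j$ in which $X_j$ is the rank-one partial isometry taking $y_j$ to $y_{o(j)}$ for $j\in\beta$, and $X_j=0$ for $j\notin\beta$. In particular, $\B_{\mathcal{P}}\neq\{0\}$, so the simple algebra $\B$ embeds into it. An operator in $\Pi_\beta(\B_{\mathcal{P}})'$ is a scalar on each $\KK_j$, since the $\theta_j$ are irreducible and inequivalent. By \eqref{ext}, it commutes with each $X_j$, so all these scalars are equal. Hence, $\Pi_\beta$ is irreducible. Distinct sets $\beta$ give representations whose restrictions to $\B$ are disjoint.

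Now let $\tilde{\sigma}$ be any representation of $\B_{\mathcal{P}}$. Decompose its restriction $\sigma$ to $\B$ as in \eqref{decomp}, on the space $\LL_d\oplus\bigoplus_j(\KK_j\otimes\LL_j)$. The operator $X_j$ in \eqref{ext} maps $y_j\otimes\LL_j$ isometrically onto $y_{o(j)}\otimes\LL_{o(j)}$. We use these operators to identify all the spaces $\LL_j$ with $j\in\beta$ with the one belonging to the root, denoted by $\LL_\beta$. Then, \eqref{ext} says that
\begin{equation}\label{structure}
\tilde{\sigma}=\tilde{\sigma}_d\oplus\bigoplus_{\beta\in\mathcal{P}}(\Pi_\beta\otimes\one_{\LL_\beta}).
\end{equation}
Therefore, every irreducible representation is equivalent to exactly one $\Pi_\beta$. The summands in \eqref{structure} are mutually disjoint, so $\tilde{\sigma}(\B_{\mathcal{P}})''$ is the direct sum of $\sigma_d(\B)''$ and type I factors. This proves (iii).

Let $o$ be the root of $\beta$, and let $\varphi_\beta$ be the vector state of $\Pi_\beta$ at $y_o$. If a state of $\B_{\mathcal{P}}$ takes the value $1$ at every $F_{o,n}$, then its GNS vector lies in the subspace $y_o\otimes\LL_\beta$ of \eqref{structure}, and so the state is $\varphi_\beta$. Thus, $(F_{o,n})_n$ is a flag for $\varphi_\beta$. Every pure state is unitarily conjugate to some $\varphi_\beta$, which completes the proof of (i).

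Finally, let $\mathcal{I}$ be a proper ideal of $\B_{\mathcal{P}}$. Since $\B$ embeds into $\B_{\mathcal{P}}/\mathcal{I}$, the state $\tau_o$ has an extension vanishing on $\mathcal{I}$. This extension must be $\varphi_\beta$. Hence, $\mathcal{I}\subset\ker\Pi_\beta$ for every $\beta$, and $\mathcal{I}=\{0\}$.
\end{proof}

\section{Universality of counterexamples}\label{Sect:Main}

We now combine the two constructions. The case $m=1$ of the following theorem is the result announced in the title.

\begin{theorem}\label{main}
Let $\A$ be a nonzero unital $C^*$-algebra. Let $\kappa$ be an infinite cardinal such that $\kappa^{\aleph_0}=\kappa$, $\dens(\A)\leq\kappa$ and $\card(\hat{\A})\leq\kappa$, and let $m$ be a cardinal with $1\leq m\leq\kappa$. Then, $\A$ is a unital subalgebra of a simple non-elementary $C^*$-algebra $\N$ of density $\kappa$ with the following properties:
\begin{itemize}
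\item[{\rm (i)}] $\N$ has exactly $m$ irreducible representations up to unitary equivalence.
\item[{\rm (ii)}] There is a conditional expectation from $\N$ onto $\A$.
\item[{\rm (iii)}] $\N$ is nuclear if $\A$ is nuclear.
\item[{\rm (iv)}] Every pure state of $\N$ has a flag.
\end{itemize}
\end{theorem}
\begin{proof}
Let $K$ be the one-point compactification of a discrete space of cardinality $\kappa$. The algebra $C(K)\otimes\A$ has density $\kappa$ and spectrum $K\times\hat{\A}$. It admits a conditional expectation onto $\A$, and it is nuclear if $\A$ is. Hence, we may assume that $\dens(\A)=\card(\hat{\A})=\kappa$.

Take $\B$, $\Phi$, $\sigma$ and $V$ from Theorem~\ref{envelope}. Then, $\card(\hat{\B})=\kappa$, so $\hat{\B}$ has a partition $\mathcal{P}$ into $m$ nonempty sets. Let $\N=\B_{\mathcal{P}}$. This algebra contains $\A$ and is generated by at most $\kappa$ elements, so its density is $\kappa$. Being unital and infinite-dimensional, it is not elementary. By Theorems~\ref{envelope} and \ref{merge}, it is simple and satisfies (i), (iii) and (iv).

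It remains to extend $\Phi$ to $\N$. We claim that
\begin{equation}\label{dini}
\lim_n\|\sigma(F_{j,n}B)V\|=0\qquad(j\in\hat{\B},\ B\in\B).
\end{equation}
The square of this norm is the norm of $A_n=\Phi(B^*F_{j,n}B)$, and $(A_n)_n$ is a decreasing sequence of positive elements of $\A$. Since $\sigma$ is diffuse, $\sigma(F_{j,n})\to0$ strongly, and hence $\pi_a(A_n)\to0$ strongly. Therefore, the upper semicontinuous affine function $\rho\mapsto\lim_n\rho(A_n)$ on the state space of $\A$ vanishes at every pure state. By Bauer's maximum principle, it vanishes identically. Dini's theorem now gives $\|A_n\|\to0$, which proves the claim.

By Theorem~\ref{merge} (ii), $\sigma$ extends to a representation $\tilde{\sigma}$ of $\N$. Let $\mathcal{X}$ be the norm closure of the space of operators $\sigma(\B)V$. For $B\in\B$, \eqref{cut} and \eqref{dini} give
\[
\tilde{\sigma}(L_j)\sigma(B)V=\lim_n\sigma\Bigl(\sum_{k<n}Y_{j,k}B\Bigr)V\in\mathcal{X},
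\]
with convergence in norm. In the same way, $\tilde{\sigma}(L_j^*)\sigma(B)V\in\mathcal{X}$. It follows that $\tilde{\sigma}(\N)\mathcal{X}\subset\mathcal{X}$. Since $V\in\mathcal{X}$, we obtain
\[
V^*\tilde{\sigma}(\N)V\subset V^*\mathcal{X}\subset\pi_a(\A).
\]
Thus, $X\mapsto\pi_a^{-1}(V^*\tilde{\sigma}(X)V)$ is a conditional expectation from $\N$ onto $\A$.
\end{proof}

The two inequalities imposed on $\kappa$ cannot be relaxed.

\begin{corollary}\label{sharp}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, and let $\A$ be a $C^*$-algebra. Then, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\A$ embeds into a unital counterexample of density $\kappa$.
\item[{\rm (ii)}] $\A$ embeds into a $C^*$-algebra of density at most $\kappa$ with singleton spectrum.
\item[{\rm (iii)}] $\dens(\A)\leq\kappa$ and $\card(\hat{\A})\leq\kappa$.
\end{itemize}
In particular, every $C^*$-algebra embeds into a counterexample to the Naimark problem.
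\end{corollary}
\begin{proof}
The implication (i) $\Rightarrow$ (ii) is trivial, and (iii) $\Rightarrow$ (i) follows by applying Theorem~\ref{main} to the unitization of $\A$. Suppose that $\A\subset\N$ as in (ii). The irreducible representation $\pi$ of $\N$ is cyclic, so it acts on a space of dimension at most $\kappa$. Each pure state of $\A$ extends to a pure state of $\N$, which is a vector state of $\pi$. Hence, every irreducible representation of $\A$ is equivalent to a subrepresentation of $\pi|\A$. Inequivalent irreducible subrepresentations act on orthogonal subspaces, so $\card(\hat{\A})\leq\kappa$. This proves (iii). The last assertion holds because there are arbitrarily large cardinals with $\kappa^{\aleph_0}=\kappa$.
\end{proof}

For example, $\ell_\infty$ and $B(\ell_2)$ embed into counterexamples of density $2^{\cont}$, and into none of smaller density. The next consequence concerns the Banach space point of view of \cite{Tan25}.

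\begin{corollary}\label{banach}
Every complex Banach space is isometrically isomorphic to a subspace of a nuclear counterexample. Every unital $C^*$-algebra is isometrically isomorphic to a contractively complemented subspace of a counterexample.
\end{corollary}
\begin{proof}
A Banach space embeds isometrically into the nuclear algebra of continuous functions on its dual unit ball with the weak$^*$ topology. Both statements now follow from Theorem~\ref{main}.
\end{proof}

Thus, a property of Banach spaces or of $C^*$-algebras that passes to closed subspaces or to subalgebras, respectively, follows from the singleton spectrum only if it holds without exception.

\begin{remark}\label{obstruction}
The splitting of pure states in Section~\ref{Sect:Env} cannot be avoided. Let $\ell_\infty$ be a unital subalgebra of a counterexample $\N$. Suppose that a coordinate evaluation $\rho$ and the limit $\rho'$ along a free ultrafilter both have unique state extensions to $\N$. The extension of $\rho$ is determined by one projection, so it is a $G_\delta$ point of the state space. The extension of $\rho'$ is unitarily conjugate to it, and hence is also a $G_\delta$ point. The restriction mapping between the state spaces is a closed continuous surjection, and its fiber over $\rho'$ is this point. It follows that $\rho'$ is a $G_\delta$ point, which is false already in $\beta\mathbb{N}$.
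\end{remark}

\begin{remark}
For $m=1$, the inner automorphisms of $\N$ act transitively on its pure states, and every pure state is a $G_\delta$ point. The second property has no commutative counterpart, because a first countable compact Hausdorff space has at most $\cont$ points by Arhangel'skii's theorem. The commutative counterpart of the first is the question whether every compact Hausdorff space is a continuous image of a homogeneous one, which is connected with van Douwen's problem; see~\cite{Kun90}. Theorem~\ref{main} answers the noncommutative version of that question affirmatively.
\end{remark}

\section{Affirmative results without separability}\label{Sect:Aff}

By the theorem of Glimm~\cite{Gli61} and Sakai~\cite{Sak66,Sak67}, irreducible representations of a type I $C^*$-algebra with the same kernel are unitarily equivalent, and the converse holds for separable algebras. Every counterexample shows that the converse fails in general. We first prove that it is restored by passing to the tensor square. The last step of the proof is the known observation that a vector in a tensor product of Hilbert spaces cannot carry infinitely many maximally entangled pairs; compare~\cite{KSW03}.

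We use two standard facts. A $C^*$-algebra that is not of type I has a $C^*$-subalgebra with a quotient $*$-isomorphic to the CAR algebra $M_{2^\infty}$; see \cite[Section 6.7]{Ped18}. Every nonzero ideal of a minimal tensor product contains a nonzero elementary tensor; this follows from Kirchberg's slice lemma~\cite[Lemma 4.1.9]{Ror02}.

\begin{theorem}\label{square}
A $C^*$-algebra $\A$ is of type I if and only if any two irreducible representations of $\A\otimes\A$ with the same kernel are unitarily equivalent. In particular, $\A$ is elementary if and only if the spectrum of $\A\otimes\A$ is a singleton.
\end{theorem}
\begin{proof}
If $\A$ is of type I, then so is $\A\otimes\A$, and the Glimm-Sakai theorem applies. Suppose that $\A$ is not of type I, and choose a $C^*$-subalgebra $\CC$ and a surjective $*$-homomorphism $q:\CC\to M_{2^\infty}$. Intersection with $\CC$ commutes with closed increasing unions of ideals. By Zorn's lemma, there is an ideal $\mathcal{J}$ of $\A$ that is maximal subject to $\mathcal{J}\cap\CC\subset\ker q$. Since $(\A/\mathcal{J})\otimes(\A/\mathcal{J})$ is a quotient of $\A\otimes\A$, we may assume that $\mathcal{J}=\{0\}$. As $M_{2^\infty}$ is simple, every nonzero ideal of $\A$ then contains an element $C\in\CC$ with $q(C)=\one$. Consequently, every nonzero ideal of $\A\otimes\A$ contains an element $C\otimes C'$ with $C,C'\in\CC$ and $q(C)=q(C')=\one$.

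Compose a pure state of $M_{2^\infty}$ with $q$ and extend it to a pure state of $\A$. This state vanishes on no nonzero ideal, so its GNS representation $\pi:\A\to B(\HH)$ is faithful. Hence, $\pi\otimes\pi$ is a faithful irreducible representation of $\A\otimes\A$. Next, let $\omega$ be the pure state of $M_{2^\infty}\otimes M_{2^\infty}=\bigotimes_n(M_2\otimes M_2)$ that is the product of the vector states at $2^{-1/2}(e_1\otimes e_1+e_2\otimes e_2)$. Extend $\omega\circ(q\otimes q)$ to a pure state $\tilde{\omega}$ of $\A\otimes\A$. Its GNS representation is faithful for the same reason. We show that it is not equivalent to $\pi\otimes\pi$.

Suppose that $\tilde{\omega}$ is induced by a unit vector $z\in\HH\otimes\HH$. Let $\HH_0$ be the orthogonal complement of $\pi(\ker q)\HH$ in the closed span of $\pi(\CC)\HH$. The action of $\CC$ on $\HH_0$ factors through a unital representation $\pi_0$ of $M_{2^\infty}$. The state $\tilde{\omega}$ has norm one on $\CC\otimes\CC$ and vanishes on $\ker q\otimes\CC$ and $\CC\otimes\ker q$. Therefore, $z\in\HH_0\otimes\HH_0$, and $z$ induces $\omega$ through $\pi_0\otimes\pi_0$. For each $n$, write $\HH_0=\mathbb{C}^{2^n}\otimes\LL_n$ according to the action of the first $n$ tensor factors. Since $\omega$ is pure on $M_{2^n}\otimes M_{2^n}$, we have, after reordering the factors,
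\[
z=\Bigl(2^{-n/2}\sum_{k=1}^{2^n}e_k\otimes e_k\Bigr)\otimes z_n
\]
for a unit vector $z_n\in\LL_n\otimes\LL_n$. Hence, the Hilbert-Schmidt operator corresponding to $z$ has operator norm at most $2^{-n/2}$. As $n$ is arbitrary, $z=0$, a contradiction.

Finally, if $\A\otimes\A$ has singleton spectrum, then so does $\A$, and $\A$ is of type I by the first part. A simple algebra of type I is elementary. The converse follows from $K(\HH)\otimes K(\HH)=K(\HH\otimes\HH)$.
\end{proof}

Our second result is in the spirit of the affirmative answers for classes of graph $C^*$-algebras due to Suri and Tomforde~\cite{ST17}. Let $\D=C_0(X)$ be an abelian $C^*$-subalgebra of $\A$ containing an approximate identity of $\A$. An element $V\in\A$ is a \emph{normalizer} if $V\D V^*\cup V^*\D V\subset\D$. We call $\D$ \emph{regular} if the normalizers generate $\A$. Every Cartan subalgebra is a regular maximal abelian subalgebra.

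We recall Kumjian's description of normalizers~\cite[Section 1]{Kum86}. If $V$ is a normalizer, then $V^*V,VV^*\in\D$, and there is a homeomorphism $\alpha_V$ from $\{V^*V>0\}$ onto $\{VV^*>0\}$ such that $V^*fV=(f\circ\alpha_V)V^*V$ for $f\in\D$. Products and adjoints of normalizers correspond to compositions and inverses. For a compact subset $K$ of the domain of $\alpha_V$, it follows that $V1_K=1_{\alpha_V(K)}V$ in $\A^{**}$, where $1_K$ is the indicator function of $K$. The construction in the next proof follows the pattern of Glimm's~\cite{Gli61}.

\begin{theorem}\label{cartan}
A $C^*$-algebra is elementary if and only if it has singleton spectrum and a regular maximal abelian subalgebra. In particular, no counterexample has a Cartan subalgebra.
\end{theorem}
\begin{proof}
The diagonal compact operators with respect to an orthonormal basis form a regular maximal abelian subalgebra of $K(\HH)$. Conversely, let $\pi:\A\to B(\HH)$ represent the only point of $\hat{\A}$, and let $\D=C_0(X)$ be regular and maximal abelian. For $x\in X$, let $\HH_x$ be the range of $\pi(1_{\{x\}})$. Evaluation at $x$ extends to a pure state of $\A$, so $\HH_x\neq\{0\}$. A normalizer $V$ maps $\HH_x$ into $\HH_{\alpha_V(x)}$ or annihilates it. By irreducibility, the spaces $\HH_y$ with $y$ in the orbit of $x$ span $\HH$. Therefore, $X$ is a single orbit, and every pure state of $\A$ restricts to an atomic measure on $X$.

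Suppose that $X$ has no isolated point. Let $K_0\subset X$ be a compact set with nonempty interior. Given $K_{n-1}$, choose distinct interior points $x,y$ of it and a normalizer $V_n$ with $\alpha_{V_n}(x)=y$. Multiplying $V_n$ by an element of $\D$, we may assume that $V_n^*V_n=1$ near $x$. Choose a compact neighborhood $K_n$ of $x$ on which $V_n^*V_n=1$ and such that $K_n$ and $\alpha_{V_n}(K_n)$ are disjoint subsets of $K_{n-1}$. Then, $2^{-1/2}(\one+V_n)1_{K_n}$ is a partial isometry with initial projection $1_{K_n}$ and final projection below $1_{K_{n-1}}$. Set
\[
C_n=2^{-n/2}(\one+V_1)\cdots(\one+V_n),\qquad G_n=C_n1_{K_n}C_n^*.
\]
The element $C_n1_{K_n}$ is the product of the first $n$ of these partial isometries, so $(G_n)_n$ is a decreasing sequence of nonzero projections.

Each $G_n$ is the infimum of the decreasing net of elements $C_nfC_n^*\in\A$, where $f\in\D$ and $1_{K_n}\leq f\leq1$. Hence, the sets $\{\tau:\tau(G_n)=1\}$ are nonempty weak$^*$ compact faces of the set of positive functionals of norm at most one. An extreme point of their intersection is a pure state $\tau$. Expanding the product, we see that $2^{n/2}C_n1_{K_n}$ is a sum of $2^n$ partial isometries with initial projection $1_{K_n}$, whose final projections are the indicator functions of disjoint compact sets. For each such set $K$, we have $G_n1_KG_n=2^{-n}G_n$, and so $\tau(1_K)=2^{-n}$. Thus, $\tau|\D$ has no atom, a contradiction.

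Consequently, $X$ has an isolated point $x$, and $P=1_{\{x\}}$ belongs to $\D$. The algebra $P\A P$ commutes with $\D$, so $P\A P=\mathbb{C}P$ by maximality. Hence, $\pi(P)$ has rank one and $K(\HH)\subset\pi(\A)$. Since $\A$ is simple, it is elementary.
\end{proof}

We close with two questions that are not settled here. The algebras constructed for Theorem~\ref{main} have no tracial state. Indeed, by \eqref{wander}, a tracial state would vanish on every $Q_i$, whereas $Q_i+Q_j\geq\one$ for $i\neq j$. Therefore, a different construction is needed for the following problem.

\begin{problem}
Does every unital $C^*$-algebra with a faithful tracial state embed into a unital counterexample with a tracial state?
\end{problem}

Applied to group $C^*$-algebras, Theorem~\ref{square} shows that an arbitrary locally compact group $G$ is of type I if and only if the unitary dual of $G\times G$ is a $T_0$ space. We do not know whether the second factor is necessary, even for discrete groups.

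\begin{problem}
Is every locally compact group with $T_0$ unitary dual of type I? Can the reduced $C^*$-algebra of an infinite discrete group have singleton spectrum?
\end{problem}

\end{document}
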